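\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Setting}[Thm]{Setting}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ratmap}{\dashrightarrow}

\title[Stable rationality of very general fibrations]{Stable rationality of very general fibrations over projective spaces}
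\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take any fibration over $\PP^N$ with rationally connected fibers and pull it back by a very general rational map $\PP^m \ratmap \PP^N$ of degree $d$, where $m > N$ and $d \ge m+3$.
We prove that the total space is stably rational over $\C$ if and only if the original generic fiber is stably rational over $\C(\PP^N)$, and that the same holds for stable birational equivalence of two fibrations.
When $m \ge \max\{2N+2, 8\}$, every degree $d \ge 6$ suffices, whatever the fibers are.
For a fixed fibration, the stable rationality of its very general pull-backs of large degree is thereby decided for all $m \ge 2$ with at most one exception.
We apply the method to del Pezzo fibrations of degree $1,2,3$ in non-toric bundles.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This paper compares the stable rationality of the total space of a fibration with that of its generic fiber.
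Over a rational base the second property implies the first.
The converse is false: the total space of a pencil of cubic surfaces is rational.
However, since the work of Voisin \cite{Voisin} and Colliot-Th\'el\`ene--Pirutka \cite{CTP}, very general fibrations of large degree have been shown to be stably irrational for one type of fiber after another.
This was done for conics \cite{HKT,AO}, quadrics \cite{HPT,Sch}, Severi--Brauer surfaces \cite{KrT}, del Pezzo surfaces of degree $4$ \cite{HT}, and, by Krylov and Okada \cite{KO}, del Pezzo surfaces of degree $1,2,3$.
Each proof constructs a degeneration adapted to the fibers and carrying an unramified class or a differential form.
We prove a result for arbitrary fibers.

A \emph{family} over a smooth projective complex variety $B$ is a surjective morphism $\cY \to B$ from a smooth projective variety whose general fiber is rationally connected.
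Let $\cY \to \PP^N$ be a family with $N \ge 1$, smooth over a dense open subset $U$.
For a rational map $g \colon \PP^m \ratmap \PP^N$ whose image meets $U$, we denote by $X_g$ the total space of the pull-back of $\cY$ and by $Y_g$ its generic fiber.
Thus $X_g$ is a complex variety, defined up to birational equivalence, and $Y_g$ is a variety over $\C(\PP^m)$.
The \emph{degree} of $g$ is the degree of the forms defining it.

\begin{Thm} \label{main1}
Let $\cY$ and $\cY'$ be families over $\PP^N$, and let $g \colon \PP^m \ratmap \PP^N$ be a very general rational map of degree $d$.
Assume one of the following.
\begin{enumerate}
\item $m \ge N+1$ and $d \ge m+3$.
\item $m \ge \max\{2N+2, 8\}$ and $d \ge 6$.
\end{enumerate}
Then $X_g$ and $X'_g$ are stably birational over $\C$ if and only if the generic fibers of $\cY$ and $\cY'$ are stably birational over $\C(\PP^N)$.
In particular, $X_g$ is stably rational if and only if the generic fiber of $\cY$ is stably rational over $\C(\PP^N)$.
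\end{Thm}

The equivalence between $X_g$ and $X'_g$ is not assumed to respect the fibrations.
So every obstruction to stable rationality over $\C(\PP^N)$, cohomological or not, gives an obstruction for a rationally connected complex variety.
For instance, $X_g$ is stably irrational whenever $\cY$ has no rational section.
The theorem also classifies total spaces.
If the generic fibers are Severi--Brauer varieties, then $X_g$ and $X'_g$ are stably birational exactly when the two Brauer classes generate the same subgroup.
If they are quadrics, this happens exactly when each has a point over the function field of the other.

In (2) the degree does not depend on $m$, on $N$ or on the fibers.
Bounds independent of the dimension were found recently for hypersurfaces by Hotchkiss \cite{Ho} and B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ}, and for complete intersections in products of projective spaces by Liang--Xu \cite{LX}.
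Theorem \ref{main1} is false for $d \le 2$ (Remark \ref{rem:lowdeg}).

In the examples above, $\PP^N$ is the linear system of all possible fibers and $m$ is usually smaller than $N$.
To cover this range, let $r(\cY)$ be the least $j \ge 0$ for which there is a rational map $a \colon \PP^j \ratmap \PP^N$, with image meeting $U$, such that $Y_a$ is not stably rational over $\C(\PP^j)$.
We put $r(\cY) = \infty$ if there is no such $j$.

\begin{Thm} \label{main2}
Let $\cY$ be a family over $\PP^N$ and let $m \ge 2$.
\begin{enumerate}
\item If $m < r(\cY)$, then $X_g$ is stably rational for every $g \colon \PP^m \ratmap \PP^N$ whose image meets $U$.
\item If $m > r(\cY)$, then $X_g$ is not stably rational for a very general $g \colon \PP^m \ratmap \PP^N$ of sufficiently large degree.
\end{enumerate}
\end{Thm}

The results of \cite{KO} concern hypersurfaces in toric bundles, and the authors expect that many del Pezzo fibrations of dimension at least $4$ outside such bundles are also stably irrational.
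We confirm this after a twist by an explicit multiple of the hyperplane class of the base.

\begin{Thm} \label{main3}
Let $P \to \PP^m$ be a surjective morphism from a projective variety with general fiber $\PP(1,1,2,3)$, $\PP(1,1,1,2)$ or $\PP^3$.
Let $L$ be a globally generated line bundle on $P$ whose sections cut out on a general fiber all forms of degree $6$, $4$ or $3$, respectively.
Assume that $m \ge 2$ and $d \ge m+3$, or that $m \ge 8$ and $d \ge 6$.
Then a very general member of $|L \otimes \cO_{\PP^m}(d)|$ is not stably rational.
\end{Thm}

In degrees $1$ and $2$ these members may be singular.

Our tools are the specialization theorems of Nicaise--Shinder \cite{NS} and Kontsevich--Tschinkel \cite{KT}.
We degenerate $g$ so that some strata of the special fiber are fibered over a variety $\Sigma$ of general type.
A stable birational equivalence between such strata is automatically defined over the non-closed field $\C(\Sigma)$, and this is how the generic fiber becomes visible.

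Several ingredients have precedents.
The use of reducible degenerations, and the exclusion of cancellation by varying a stratum, come from Shinder \cite{Sh} and Nicaise--Ottem \cite{NO}.
The closest work known to us is the preprint \cite{RR}, where a torus fibration over a rational surface is degenerated to obtain a retract rational complex variety that is not stably rational.
The hypersurfaces in Section \ref{sec:restr}, singular along a subvariety with anisotropic normal cone, follow the pattern of \cite{BBPZ}.
There the subvariety is a Segre variety and an unramified class is needed, whereas ours is of general type and no class is needed.

The method has limits.
It says nothing when $m = r(\cY)$.
For cubic surfaces this is the case of threefolds, settled in \cite{KO}, and for quadrics it is the case treated in \cite{HKT,HPT,Sch}.
It does not settle the stable rationality of very general cubic hypersurfaces of dimension at least $4$.
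Finally, it obstructs stable rationality only, and we make no claim about decompositions of the diagonal.

\section{Preliminaries} \label{sec:prelim}

Varieties are irreducible and defined over $\C$ unless another field is named.
We write $\sim$ for stable birational equivalence over the field in question.
For a field $F$ of characteristic $0$, we denote by $\Z[\SB_F]$ the free abelian group on the stable birational classes of $F$-varieties.
We denote by $\Omega$ the algebraic closure of $\C((t))$.

At each stage our data are defined over a countable algebraically closed field $k_0 \subset \C$.
A point of a parameter space is \emph{very general} if it lies in no proper closed subset defined over $k_0$.
Any two such points are conjugate under $\operatorname{Aut}(\C/k_0)$.
In particular, the order in which several very general parameters are chosen does not matter.

\subsection{Specialization in smooth families}

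\begin{Thm}[Kontsevich--Tschinkel] \label{thm:KT}
Let $V$ be a smooth variety and let $\cA, \cA' \to V$ be smooth projective morphisms with connected fibers.
If the generic fibers are stably birational over $\C(V)$, then the fibers over any scheme point $v \in V$ are stably birational over the residue field of $v$.
\end{Thm}

When $v$ has codimension one, its local ring is that of a smooth curve over a field of characteristic $0$, and this is \cite[Theorem 1]{KT} applied to the products of $\cA$ and $\cA'$ with projective spaces.
The general case follows by induction along a regular system of parameters at $v$.

\begin{Lem} \label{lem:param}
Let $\Theta$ and $B$ be smooth varieties, $K = \C(B)$, and $O \subset \Theta \times B$ a dense open subset.
Let $\cA_1, \dots, \cA_s \to O$ be smooth projective morphisms with connected fibers.
Call $\theta \in \Theta(\C)$ admissible if $\{\theta\} \times B$ meets $O$, and in that case let $A_{i,\theta}$ be the fiber of $\cA_i$ over the generic point of $\{\theta\} \times B$.
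Suppose that
\[
\sum n_i [A_{i,\theta}] = 0 \quad \text{in } \Z[\SB_K]
\]
for very general $\theta$, where $n_i \in \Z$.
Then the same relation holds
\begin{enumerate}
\item over $\C(\Theta' \times B)$, for some smooth variety $\Theta'$ with a proper, surjective and generically finite morphism to $\Theta$;
\item for every admissible $\theta$;
\item at every $\Omega$-point of $O$, if $B$ is a point.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\Theta_0$ be the model of $\Theta$ over $k_0$.
A very general $\theta$ gives an embedding $k_0(\Theta_0) \subset \C$.
The relation at $\theta$ is a consequence of finitely many equivalences $A_{i,\theta} \sim A_{k,\theta}$.
The birational maps realizing them, and their inverses, involve finitely many complex numbers, which generate a $k_0(\Theta_0)$-algebra $R$.
These maps remain birational at a general closed point of $\Spec R$, whose residue field is a finite extension of $k_0(\Theta_0)$.
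Normalize $\Theta_0$ in this extension, resolve singularities and extend scalars to $\C$.
This gives $\Theta'$ and proves (1).

For (2), choose $\theta' \in \Theta'$ above $\theta$ and apply Theorem \ref{thm:KT} at the generic point of $\{\theta'\} \times B$.
For (3), lift the $\Omega$-point to $\Theta'$ and apply Theorem \ref{thm:KT} at its image.
\end{proof}

\subsection{The stable birational volume}

By a \emph{model} we mean a smooth variety $V$ with a projective morphism to $\A^1 = \Spec \C[t]$ whose fiber $V_0$ over $t = 0$ is a reduced simple normal crossing divisor.

\begin{Thm}[{Nicaise--Shinder \cite{NS}, see also \cite{NO2}}] \label{thm:vol}
There is a homomorphism $\Vol \colon \Z[\SB_\Omega] \to \Z[\SB_\C]$ with the following property.
Let $V$ be a model with connected fibers.
If $V_0$ is smooth, then $\Vol [V_\Omega] = [V_0]$.
If $V_0$ has two components $D_0, D_1$ with irreducible intersection, then
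\[
\Vol [V_\Omega] = [D_0] + [D_1] - [D_0 \cap D_1].
\]
\end{Thm}

\begin{Rem} \label{rem:bertini}
Let a vector bundle on a model $V$ be generated by a finite-dimensional space of sections.
By Bertini's theorem, a general section in this space vanishes transversally on $V$ and on every stratum of $V_0$.
Hence its zero scheme is smooth, with a reduced simple normal crossing fiber over $t = 0$ whose strata are the zero schemes on the strata of $V_0$.
\end{Rem}

\subsection{Families over a base of general type}

We will use repeatedly that the total space of a family over a rationally connected base is rationally connected \cite{GHS}.

\begin{Lem} \label{lem:res}
Let $\Sigma$ be a smooth projective variety of positive dimension with ample canonical class and no non-trivial automorphism, and let $K = \C(\Sigma)$.
There is a homomorphism
\[
\res_\Sigma \colon \Z[\SB_\C] \to \Z[\SB_K]
\]
which sends every rationally connected variety to $0$ and the total space of every family over $\Sigma$ to its generic fiber.
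\end{Lem}

\begin{proof}
Let $V$ and $V'$ be families over $\Sigma$ and let $V \times \PP^k \ratmap V' \times \PP^l$ be birational.
As $\Sigma$ is not uniruled, the two projections to $\Sigma$ are maximal rationally connected fibrations.
By their uniqueness \cite[IV.5]{Ko}, the map covers a birational self-map of $\Sigma$.
This self-map is an automorphism because the canonical class is ample, so it is the identity.
Hence the generic fibers are stably birational over $K$, and $\res_\Sigma$ is well defined on the classes of such total spaces.
None of these classes is rationally connected.
We let $\res_\Sigma$ vanish on all other classes.
\end{proof}

\subsection{Outline of the proofs}

In Section \ref{sec:degen} we let the forms defining $g$ acquire a common factor $h$.
The volume of $X_g$ then contains the difference of two varieties fibered over the hypersurface $H = (h = 0)$.
In Section \ref{sec:restr} we show that a relation between such varieties over $\C$ forces the same relation between their fibers over a function field $\C(\Sigma)$.
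When $\deg h \ge m+2$ we take $\Sigma = H$.
When $\deg h = 5$ we find $\Sigma$ as the singular locus in a second degeneration.
In Section \ref{sec:proofs} we analyze the resulting relation and specialize $\C(\Sigma)$ to a purely transcendental field.

\section{Degeneration of pull-backs} \label{sec:degen}

In view of Theorem \ref{main3}, we allow the family to depend on the point of $\PP^m$.

\begin{Setting} \label{set:pull}
\begin{itemize}
\item $m \ge 2$, $N \ge 1$, and $\cY \to \PP^m \times \PP^N$ is a family, smooth over a dense open subset $U$.
A family over $\PP^N$ is identified with its product with $\PP^m$.
\item $\cQ = \cO^{N+1}/\cO(-1)$ is the universal quotient bundle on $\PP^N$.
\item $\cY_B = \cY \times_{\PP^m} B$ for a morphism $B \to \PP^m$.
\item $d = \delta + e$ with $\delta \ge 1$ and $e \ge 0$.
\end{itemize}
\end{Setting}

Let $M$ be a line bundle on $B$ generated by a finite-dimensional space $\Lambda$ of sections.
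An element $g \in \Lambda^{N+1}$ induces a section of the pull-back of $M \boxtimes \cQ$ to $\cY_B$.
We denote its zero scheme by $X(B,g)$.

\begin{Lem} \label{lem:zero}
Suppose that $B$ is a smooth projective variety, that $\cY_B$ is smooth and irreducible, and that the image of $B \times \PP^N$ meets $U$.
For general $g$, the scheme $X(B,g)$ is smooth and irreducible, and it is birational over $B$ to the pull-back of $\cY$ by the rational map $B \ratmap \PP^m \times \PP^N$ determined by $g$.
\end{Lem}

\begin{proof}
The sections in question generate the bundle.
So the universal zero scheme $I \subset \cY_B \times \Lambda^{N+1}$ is a vector bundle over $\cY_B$, and its general fiber $X(B,g)$ is smooth.
Let $I^\circ \subset I$ be the open subset of points which lie over $U$ and at which $g$ does not vanish.
It is dense in $I$, hence dense in a general fiber.
Its intersection with $X(B,g)$ is the pull-back of $\cY|_U$ to a dense open subset of $B$, which is irreducible.
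\end{proof}

From now on $X_g$ stands for $X(\PP^m, g)$, where $g$ is an $(N+1)$-tuple of forms of the same degree.

Let $W = \operatorname{Proj} \operatorname{Sym}(\cO(e) \oplus \cO(d))$, a $\PP^1$-bundle over $\PP^m$.
Two $(N+1)$-tuples $a$ and $b$ of forms of degrees $e$ and $d$ give an $(N+1)$-tuple of sections of $\cO_W(1)$, and we put
\[
T_{a,b} = X(W, (a,b)).
\]
If $a(x)$ and $b(x)$ are linearly independent, the fiber of $T_{a,b}$ over $x \in \PP^m$ is the inverse image in $\cY$ of the line in $\{x\} \times \PP^N$ joining them.
For general $a$, $b$ and $x$, it is rationally connected.
Thus $X_a$ and $T_{a,b}$ are families over $\PP^m$ for general $a$ and $b$.

\begin{Prop} \label{prop:degen}
Let $a$ and $b$ be general, let $h$ be a general form of degree $\delta$, and put $H = (h = 0) \subset \PP^m$.
Then $X_{ha+tb}$ is smooth over $\Omega$ and
\[
\Vol [X_{ha+tb}] = [X_a] + [T_{a,b}|_H] - [X_a|_H].
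\]
\end{Prop}

\begin{proof}
Let $\cP$ be the blowup of $\PP^m \times \A^1$ along $H \times \{0\}$.
Its fiber over $t = 0$ is the union of $\PP^m$ and the exceptional divisor $E \cong W|_H$, which meet along $H$.
By Bertini's theorem $\cY_H$ is smooth and irreducible.
Hence $\cY_{\cP}$ is the blowup of $\cY \times \A^1$ along $\cY_H \times \{0\}$.
It is a model with strata $\cY$, $\cY_E$ and $\cY_H$.

The expressions $h\alpha + t\beta$, with $\alpha$ and $\beta$ forms of degrees $e$ and $d$, generate the line bundle $\cO(d)(-E)$ on $\cP$.
Such a section restricts to $\alpha$ on $\PP^m$ and to $(\alpha,\beta)$ on $W|_H$.
By Remark \ref{rem:bertini} and Lemma \ref{lem:zero}, $X(\cP, ha+tb)$ is a model whose special fiber has the two components $X_a$ and $T_{a,b}|_H$, meeting along $X_a|_H$.
Its geometric generic fiber is $X_{ha+tb}$.
Theorem \ref{thm:vol} gives the formula.
\end{proof}

\section{Restriction to a very general hypersurface} \label{sec:restr}

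We consider the following two situations.

\begin{Setting} \label{set:sigma}
\begin{itemize}
\item[(I)] $m \ge 2$, $\delta = m+2$, $j = m-1$, and $\Sigma \subset \PP^m$ is a very general hypersurface of degree $m+2$.
\item[(II)] $m \ge 8$, $\delta = 5$, $j = \lfloor m/2 \rfloor - 1$, and $\Sigma \subset \PP^m$ is a very general complete intersection of $c = m-j$ quadrics.
\end{itemize}
In both cases $\dim \Sigma = j$, and we put $K = \C(\Sigma)$.
\end{Setting}

This section is devoted to the following result.

\begin{Thm} \label{thm:restr}
Let $\cA_1, \dots, \cA_s$ be families over $\PP^m$, let $n_1, \dots, n_s \in \Z$, and let $\kappa \in \Z[\SB_\C]$ be a combination of classes of rationally connected varieties.
Suppose that
\[
\sum n_i [\cA_i|_H] = \kappa
\]
for a very general hypersurface $H$ of degree $\delta$.
Let $A_i$ be the fiber of $\cA_i$ over the generic point of $\Sigma$.
Then $\sum n_i [A_i] = 0$ in $\Z[\SB_K]$.
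\end{Thm}

\subsection{Case (I)}

Take $H = \Sigma$.
Its canonical bundle is $\cO_\Sigma(1)$, so its automorphisms are linear.
They are trivial by \cite{MM} when $m \ge 3$, and by the classical fact on general plane quartics when $m = 2$.
Applying $\res_\Sigma$ proves Theorem \ref{thm:restr} in this case.

\subsection{Two lemmas on intersections of quadrics}

We now work in Case (II).
Here $j \ge 3$ and $c \in \{j+2, j+3\}$, so that $c \ge 5$ and $m \in \{2c-2, 2c-3\}$.
The canonical bundle $\cO_\Sigma(2c-m-1)$ is ample.

\begin{Lem} \label{lem:aut}
The variety $\Sigma$ has no non-trivial automorphism.
\end{Lem}

\begin{proof}
The automorphism group is finite, and it acts linearly since $\Pic \Sigma$ is generated by $\cO_\Sigma(1)$.
Let $\gamma \in \operatorname{GL}_{m+1}(\C)$ be a non-scalar element of finite order, with eigenspaces of dimensions $m_\lambda$.
Put $u = ((m+1)^2 - \sum m_\lambda^2)/2$.
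Then $u \ge m$, and the conjugacy class of $\gamma$ has dimension $2u$.

Let $D$ be the dimension of the space of quadratic forms and $D_\chi$ the dimension of its $\chi$-eigenspace.
By the Cauchy--Schwarz inequality,
\[
D_\chi \le \frac{1}{2} \Big( \sum m_\lambda^2 + m+1 \Big) = D - u.
\]
Consider the $\gamma$-invariant $c$-dimensional spaces of quadrics with eigenspaces of given dimensions $c_\chi$.
They form a subvariety of the Grassmannian of codimension
\[
\sum_\chi c_\chi (D - D_\chi - c + c_\chi) \ge c(u-c+1).
\]
This exceeds $2u$, because
\[
(c-2)u - c(c-1) \ge (c-2)(2c-3) - c(c-1) = c^2 - 6c + 6 > 0.
\]
Hence the spaces invariant under some conjugate of $\gamma$ are not dense in the Grassmannian.
There are only countably many conjugacy classes of elements of finite order, and the lemma follows.
\end{proof}

Fix a linear form $x_0$ on $\PP^m$.
We regard a form as a function on $\Sigma$ by setting $x_0 = 1$.

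\begin{Lem} \label{lem:aniso}
There are linear forms $l_1, \dots, l_c$ on $\PP^m$ such that the quadric
\[
Q = (l_1 r_1^2 + \dots + l_c r_c^2 = 0) \subset \PP^{c-1}_K
\]
has no point over any of the fields $K(A_i)$.
\end{Lem}

\begin{proof}
We claim that at a general point $\sigma \in \Sigma$ there are tangent vectors $v_1, v_2, v_3$ for which
\[
\II(v_1,v_1), \quad \II(v_1,v_2), \quad \II(v_1,v_3)
\]
are linearly independent, where $\II$ is the second fundamental form.
This is an open condition on the irreducible variety of pairs consisting of $c$ quadrics and a point where they meet transversally.
It holds at $(1\!:\!0\!:\!\cdots\!:\!0)$ for the quadrics
\[
x_0 x_{j+k} - x_1 x_k \quad (1 \le k \le 3), \qquad x_0 x_{j+k} \quad (4 \le k \le c).
\]
This proves the claim.

Choose such a point $\sigma$ with $x_0(\sigma) \ne 0$ and with all $\cA_i$ smooth over $\sigma$.
Extend $v_1, v_2, v_3$ to a basis of the tangent space.
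Let $z_1, \dots, z_j$ be linear forms vanishing at $\sigma$ whose differentials form the dual basis.
The completed local ring of $\Sigma$ at $\sigma$ is $R = \C[[z_1, \dots, z_j]]$.
Order the monomials by degree and then lexicographically, so that $z_1^2 < z_1 z_2 < z_1 z_3$ are the three smallest monomials of degree $2$.
The initial monomial of a non-zero series is its smallest monomial.

The expansion of a linear form vanishing on the embedded tangent space begins with the corresponding component of $\II$.
By the claim, $z_1 z_2$ and $z_1 z_3$ are therefore initial monomials of linear forms.
So each of
\[
1, \ z_1, \ \dots, \ z_j, \ z_1 z_2, \ z_1 z_3
\]
is the initial monomial of a linear form.
These are $j+3 \ge c$ monomials whose exponents are pairwise incongruent modulo $2$.
Choose $l_1, \dots, l_c$ with distinct initial monomials from this list.
For $r_k \in R$, the non-zero terms of $\sum l_k r_k^2$ have distinct initial monomials.
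Hence $Q$ has no point over the fraction field $F$ of $R$.

By Hensel's lemma, the smooth variety $A_i$ has an $F$-point.
A rational map $A_i \ratmap Q$ would give an $F$-point of $Q$ by the Lang--Nishimura lemma, so there is no such map.
\end{proof}

\subsection{Proof of Theorem \ref{thm:restr} in Case (II)}

Write $\Sigma = (q_1 = \dots = q_c = 0)$ and put $q_0 = t$.
Let $\cP$ be the blowup of $\PP^m \times \A^1$ along $\Sigma \times \{0\}$.
Its fiber over $t = 0$ is the union of the blowup $\widetilde{\PP}$ of $\PP^m$ along $\Sigma$ and the exceptional divisor $E$, which is a $\PP^c$-bundle over $\Sigma$.
They meet along $\Sigma \times \PP^{c-1}$.
Consider the quintics
\[
h_t = \sum_{0 \le k \le l \le c} f_{kl}\, q_k q_l,
\]
where $f_{kl}$ is a form of degree $1$ if $k \ge 1$, of degree $3$ if $k = 0 < l$, and of degree $5$ if $k = l = 0$.
They generate the line bundle $\cO(5)(-2E)$ on $\cP$, which is ample on each of the three strata.

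Take $f = (f_{kl})$ general.
The divisor on $\cP$ defined by $h_t$ is then a model.
Its special fiber has two components $H_0 \subset \widetilde{\PP}$ and $H_1 \subset E$, with intersection $H_{01}$.
The generic fibers of $H_1$ and $H_{01}$ over $\Sigma$ are the smooth quadrics
\[
Q_f^+ = \Big( \sum_{0 \le k \le l \le c} f_{kl}\, r_k r_l = 0 \Big) \subset \PP^c_K,
\qquad Q_f = Q_f^+ \cap (r_0 = 0).
\]

The variety $H_0$ is a resolution of the quintic $(h_0 = 0) \subset \PP^m$.
This quintic is singular only along $\Sigma$, which has codimension $c-1 \ge 2$ in it, so it is normal.
The exceptional divisor $H_{01}$ has discrepancy $c-3 > 0$.
The quintic is thus a Fano variety with canonical singularities, and $H_0$ is rationally connected by \cite{Zh}.

By Bertini's theorem $\cA_i|_\Sigma$ is smooth and irreducible of codimension $c$.
So $\cA_i \times_{\PP^m} \cP$ is the blowup of $\cA_i \times \A^1$ along $\cA_i|_\Sigma \times \{0\}$, and it is a model.
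We cut it by $h_t$ and apply Remark \ref{rem:bertini}.
The resulting strata are irreducible, again by Bertini's theorem, so
\[
\Vol [\cA_i|_{(h_t = 0)}]
= [\cA_i \times_{\PP^m} H_0] + [\cA_i \times_{\PP^m} H_1] - [\cA_i \times_{\PP^m} H_{01}].
\]
The first variety on the right is rationally connected.
The other two are families over $\Sigma$ with generic fibers $A_i \times Q_f^+$ and $A_i \times Q_f$.

By Lemma \ref{lem:param}(3), the assumed relation holds for the hypersurface $(h_t = 0)$ over $\Omega$, the terms of $\kappa$ being viewed as constant families.
Applying $\res_\Sigma \circ \Vol$, which is defined by Lemma \ref{lem:aut}, we obtain
\begin{equation} \label{eq:quadrics}
\sum n_i [A_i \times Q_f^+] = \sum n_i [A_i \times Q_f] \quad \text{in } \Z[\SB_K].
\end{equation}
By Lemma \ref{lem:param}(2) with $B = \Sigma$, this equality holds for every $f$ such that $Q_f$ and $Q_f^+$ are smooth.
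We use it for the non-degenerate form
\[
x_0^3\, r_0 r_1 + l_1 r_1^2 + \dots + l_c r_c^2,
\]
with $l_1, \dots, l_c$ as in Lemma \ref{lem:aniso}.
Now $Q_f = Q$, and $Q_f^+$ has a $K$-point and is rational.
So \eqref{eq:quadrics} becomes
\[
\sum n_i [A_i] = \sum n_i [A_i \times Q].
\]
Whether $Q$ has a point over the function field of a $K$-variety depends only on the stable birational class of that variety.
It has one for every class on the right and for no class on the left.
Therefore both sides vanish. \qed

\begin{Rem}
For the single family $\cA_1 = \PP^m$, the theorem says that a very general quintic of dimension at least $7$ is not stably rational.
This is a consequence of \cite{Ho}, obtained here without unramified cohomology.
\end{Rem}

\section{From total spaces to generic fibers} \label{sec:proofs}

Let $\cY$ and $\cY'$ be families over $\PP^m \times \PP^N$, both smooth over the dense open subset $U$.
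Let $\sigma \in \PP^m$, and let $\alpha \colon \A^j \ratmap \PP^N$ be given by polynomials of degree at most $e$.
We call $\alpha$ a \emph{test map at $\sigma$} if the image of $(\sigma, \alpha)$ meets $U$.
In that case $Y_{\sigma,\alpha}$ denotes the generic fiber of the pull-back of $\cY$ by $(\sigma,\alpha)$.
It is a variety over $\C(\A^j)$.
The results of Section \ref{sec:intro} will be deduced from the following.

\begin{Thm} \label{thm:key}
Let $m$, $\delta$ and $j$ be as in Setting \ref{set:sigma}, and let $d = \delta + e$ with $e \ge 1$.
Suppose that $X_g \sim X'_g$ for very general $g$ of degree $d$.
Then, for very general $\sigma \in \PP^m$, one of the following holds over $\C(\A^j)$.
\begin{enumerate}
\item[(a)] $Y_{\sigma,\alpha} \sim Y'_{\sigma,\alpha}$ for every test map $\alpha$ at $\sigma$.
\item[(b)] $Y_{\sigma,\alpha} \sim Y_{\sigma,\beta}$ and $Y'_{\sigma,\alpha} \sim Y'_{\sigma,\beta}$ for all test maps $\alpha, \beta$ at $\sigma$.
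\end{enumerate}
\end{Thm}

\subsection{Proof of Theorem \ref{thm:key}}

Let $\Sigma$ and $K$ be as in Setting \ref{set:sigma}.
An $(N+1)$-tuple $a$ of forms of degree $e$ is called admissible if it defines a rational map $\Sigma \ratmap \PP^N$ whose graph meets $U$.
We then write $Y(a)$ for the fiber of $\cY$ over the generic point of the graph.
It is a variety over $K$.

\begin{Lem} \label{lem:alt}
Under the assumptions of Theorem \ref{thm:key}, one of the following holds over $K$.
\begin{enumerate}
\item[(a)] $Y(a) \sim Y'(a)$ for all admissible $a$.
\item[(b)] $Y(a_1) \sim Y(a_2)$ and $Y'(a_1) \sim Y'(a_2)$ for all admissible $a_1, a_2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $a$, $b$ and $h$ very general as in Proposition \ref{prop:degen}.
By Lemma \ref{lem:param}(3) we have $X_{ha+tb} \sim X'_{ha+tb}$ over $\Omega$.
Comparing volumes gives
\[
[T_{a,b}|_H] - [X_a|_H] - [T'_{a,b}|_H] + [X'_a|_H] = [X'_a] - [X_a].
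\]
The varieties on the right are rationally connected and do not depend on $H$.
Let $T(a,b)$ be the fiber of $T_{a,b}$ over the generic point of $\Sigma$.
Theorem \ref{thm:restr} gives
\[
[T(a,b)] + [Y'(a)] = [T'(a,b)] + [Y(a)] \quad \text{in } \Z[\SB_K].
\]
This holds for a very general triple $(a,b,\Sigma)$, so we may fix $\Sigma$ first and let $(a,b)$ be very general.

If $Y(a) \sim Y'(a)$, then (a) follows from Lemma \ref{lem:param}(2).
Otherwise, since the group is free, we have
\begin{equation} \label{eq:line}
T(a,b) \sim Y(a) \quad \text{and} \quad T'(a,b) \sim Y'(a).
\end{equation}
Let $a_1$ and $a_2$ be general tuples of degree $e$, and let $x_0$ be a linear form not vanishing on $\Sigma$.
At a general point of $\Sigma$, the values of $a_1$ and $a_2$ are two general points of $\PP^N$, and they span a general line.
So the four varieties in \eqref{eq:line} remain smooth of the same dimensions when $(a,b)$ is specialized to $(a_1, x_0^\delta a_2)$ or to $(a_2, x_0^\delta a_1)$.
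By Lemma \ref{lem:param}(2), \eqref{eq:line} holds for both pairs.
They span the same line in $\PP^N_K$, and therefore
\[
Y(a_1) \sim T(a_1, x_0^\delta a_2) \cong T(a_2, x_0^\delta a_1) \sim Y(a_2).
\]
The same argument applies to $\cY'$.
A last application of Lemma \ref{lem:param}(2) gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $\sigma$ be a very general point of $\Sigma$.
Since $\Sigma$ is very general, $\sigma$ is a very general point of $\PP^m$.
Choose affine coordinates $x_1, \dots, x_m$ centered at $\sigma$ such that $x_1, \dots, x_j$ are local parameters of $\Sigma$.
For a test map $\alpha$ at $\sigma$ and $\tau \ne 0$, let $a_\tau$ be the tuple of degree $e$ obtained by homogenizing
\[
\alpha(x_1/\tau, \dots, x_j/\tau).
\]
The graphs of the maps $a_\tau$ accumulate on the image of $(\sigma,\alpha)$ as $\tau \to 0$, so $a_\tau$ is admissible for general $\tau$.

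Assume that (a) of Lemma \ref{lem:alt} holds.
By Lemma \ref{lem:param}(1) there is a smooth curve $C$ with a finite surjective morphism $\tau \colon C \to \A^1$ such that $Y(a_\tau) \sim Y'(a_\tau)$ over $\C(C \times \Sigma)$.
Choose $c_0 \in C$ with $\tau(c_0) = 0$.
Let $\Sigma^\circ$ be a neighborhood of $\sigma$ on which $(x_1, \dots, x_j)$ is \'etale and vanishes only at $\sigma$, and put
\[
V = (x_1 = \tau z_1, \ \dots, \ x_j = \tau z_j) \subset C \times \Sigma^\circ \times \A^j_z.
\]
Then $V$ is \'etale over $C \times \A^j_z$, hence smooth, and it is birational to $C \times \Sigma$.
On $V$ the map $a_\tau$ equals $\alpha(z)$.
Thus the induced rational map $V \ratmap \PP^m \times \PP^N$ is defined at the generic point of the divisor $\{c_0\} \times \{\sigma\} \times \A^j$ and sends it into $U$.
Theorem \ref{thm:KT} at this point gives $Y_{\sigma,\alpha} \sim Y'_{\sigma,\alpha}$.

If (b) of Lemma \ref{lem:alt} holds, we argue in the same way with the two tuples obtained from $\alpha$ and $\beta$.
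\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}

Here the families come from $\PP^N$, so $\sigma$ plays no role.
Note that, by Theorem \ref{thm:KT}, the generic fibers of two families are stably birational if they become so after a purely transcendental extension of the ground field.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $Y$ and $Y'$ be the generic fibers of $\cY$ and $\cY'$.
If $Y \sim Y'$, then $X_g \sim X'_g$ because $g$ is dominant.

Conversely, suppose that $X_g \sim X'_g$.
We apply Theorem \ref{thm:key} in Case (I) under assumption (1) and in Case (II) under assumption (2).
In both cases $j \ge N$ and $e \ge 1$, so there is a dominant linear test map $\alpha$.
Alternative (a) gives $Y \sim Y'$.
In alternative (b), take for $\beta$ a constant $p \in U$.
Then $Y$ and $Y'$ are stably birational over $\C(\PP^N)$ to the base changes of the complex fibers $Y_p$ and $Y'_p$.
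It follows that $Y_p \sim X_g \sim X'_g \sim Y'_p$, and again $Y \sim Y'$.

The last assertion is the case where $\cY' \to \PP^N$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assertion (1) follows from the definition of $r = r(\cY)$.
For (2), suppose that $X_g$ is stably rational for very general $g$ of degree $d$.

Assume first that $r = 0$ and $d \ge m+2$.
We apply Proposition \ref{prop:degen} with $e = 0$ and $\delta = d$, taking for $a$ a very general point $p \in \PP^N$.
Together with Lemma \ref{lem:param}(3), it gives
\[
[\Spec \C] = [\PP^m \times Y_p] + [T_{a,b}|_H] - [H \times Y_p].
\]
The last two varieties dominate $H$ and so are not rationally connected.
Hence $Y_p$ is stably rational.
By Lemma \ref{lem:param}(2) the same is true for every $p \in U$, which contradicts $r = 0$.

Assume now that $r \ge 1$, so that all fibers over complex points of $U$ are stably rational.
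Choose $a \colon \PP^r \ratmap \PP^N$, of degree $e_0 \ge 1$, such that $Y_a$ is not stably rational.
Suppose that $d \ge m+2+e_0$.
Since $r \le m-1$, composing $a$ with a linear projection gives a test map $\alpha$ in Case (I).
Apply Theorem \ref{thm:key} with $\cY' = \PP^N$.
In either alternative, using a constant $\beta$ in (b), we find that $Y_a$ becomes stably rational after a purely transcendental extension.
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

We recall a standard computation.

\begin{Lem} \label{lem:twist}
Let $S = (w^\ell = f)$ be a smooth del Pezzo surface of degree $1$, $2$ or $3$ in $\PP(1,1,2,3)$, $\PP(1,1,1,2)$ or $\PP^3$.
Here $w$ is the last coordinate, $f$ is a form in the others, and $\ell = 2, 2, 3$, respectively.
Then the surface $(z_1 w^\ell = f)$ is not stably rational over $\C(z_1, \dots, z_j)$.
\end{Lem}

\begin{proof}
The absolute Galois group acts on the geometric Picard group through the cyclic group $G$ generated by the covering automorphism $\gamma$ of $S$.
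If the surface were stably rational, this module would be stably permutation \cite[2.A]{CTS}, and $H^1(G, \Pic S)$ would vanish.

The quotient $S/G$ has Picard rank one.
So $\gamma$ has no non-zero invariant vector in the lattice $\Lambda = K_S^\perp$, and
\[
H^1(G, \Pic S) = \Lambda/(\gamma - 1)\Pic S.
\]
The group $\Lambda/(\gamma-1)\Lambda$ has order $2^8$, $2^7$ or $3^3$.
Its subgroup $(\gamma-1)\Pic S/(\gamma-1)\Lambda$ is a quotient of $\Pic S/(\Lambda \oplus \Z K_S)$, which has order $1$, $2$ or $3$.
Hence $H^1(G, \Pic S) \ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $F_0, \dots, F_N$ be a basis of $H^0(P,L)$.
The universal divisor in $P \times \PP^N$ is irreducible because $L$ is globally generated.
Let $U \subset \PP^m \times \PP^N$ be the largest open subset over which it is smooth, and let $\cY$ be a resolution which is an isomorphism over $U$.
Then $\cY$ is a family over $\PP^m \times \PP^N$.
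For general $g$ of degree $d$, the variety $X_g$ is birational to the member $(\sum g_i F_i = 0)$ of $|L \otimes \cO_{\PP^m}(d)|$.

These members form a base point free subsystem, so a general one pulls back to a smooth irreducible divisor on a resolution of $P$.
Suppose that a very general member of the complete system is stably rational.
By Lemma \ref{lem:param}(2), so is $X_g$ for general $g$.

We apply Theorem \ref{thm:key} with $\cY' = \PP^m \times \PP^N$.
The fibers of $\cY$ over complex points of $U$ are rational surfaces.
So in either alternative $Y_{\sigma,\alpha}$ is stably rational for every test map $\alpha$ at a very general $\sigma$.
By the assumption on $L$, there is a linear test map for which $Y_{\sigma,\alpha}$ is the surface of Lemma \ref{lem:twist}.
This is a contradiction.
\end{proof}

\begin{Rem} \label{rem:lowdeg}
Let $\cY \to \PP^1$ be a resolution of the pencil of cubic surfaces in Lemma \ref{lem:twist}.
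It is a rational threefold whose generic fiber is not stably rational.
For $m \ge 2$ and a general $g \colon \PP^m \ratmap \PP^1$ of degree $1$ or $2$, the generic fiber of $g$ is a hyperplane or a smooth quadric with a rational point.
Hence $X_g$ is birational to $\cY \times \PP^{m-1}$ and is rational.
So Theorem \ref{main1} fails for $d \le 2$.
We do not know whether the bound $6$ in Theorem \ref{main1}(2) can be lowered.
\end{Rem}

\end{document}
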